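# A short proof of convergence for the geodesic zipper algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall and Rohde proved that the geodesic algorithm for conformal mapping converges, with uniform estimates for the boundaries, the mapping functions and their inverses. We give a shorter proof. The position of each new arc is read off from a single Poisson integral, which handles disc-chains, quasicircles and smooth curves alike. The algorithm is not modified. On a smooth curve, any data points of small mesh are allowed.

## §0. Introduction

Given a list of points on the boundary of a Jordan region, the geodesic algorithm draws a curve through them and writes down the Riemann map of its interior, using only square roots and linear fractional transformations. Why should that curve stay near the true boundary? Each of its arcs depends on all the earlier ones, so small errors might pile up.

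The algorithm belongs to the zipper family, which goes back to Kühnau [K] and Marshall. Its convergence was proved by Marshall and Rohde [MR]. For data at the contact points of a chain of discs they use Jørgensen's theorem [J] that discs are hyperbolically convex. Smooth curves and quasicircles need a second and longer argument. It estimates the angle at which a geodesic arrives, propagates the estimate along the geodesic, localizes it by harmonic measure, runs an induction over "diamonds" and "pacmen", and closes the curve by a separate step. The mapping functions are then compared case by case, partly by theorems of Warschawski [W1]. Marshall [MD] later modified the algorithm and obtained a simpler proof for $C^1$ curves, based on chains of lenses.

Here all cases come from one observation. *The angle by which a point of the new arc deviates from its chord is an average, with respect to harmonic measure, of the angle that the chord subtends at the points already drawn.*

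Section 1 recalls the algorithm. In Section 2 we prove the observation, and the disc-chain theorem follows at once. In Section 3 Koebe's theorems show that the averaging shrinks errors by the factor $3/4$, and one induction then covers smooth curves and quasicircles, last arc included. Sections 4 and 5 derive all the estimates for the mapping functions from one lemma on nearly circular regions. The Appendix proves two classical facts about quasicircles.

To state the result, let $\Omega$ be a bounded Jordan region containing $0$. Let $z_0,\dots,z_n$ be consecutive points of $\partial\Omega$, cutting it into arcs $\Gamma_k$ from $z_k$ to $z_{k+1}$, each of diameter at most $\varepsilon$. Write $\Omega_c$ for the computed region and $d_H$ for Hausdorff distance. Let $\varphi$ and $\varphi_c$ be conformal maps of $\Omega$ and $\Omega_c$ onto the unit disc $\mathbb D$ that fix $0$ and agree at a common boundary point $p_0$.

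**Main Theorem.** *In each of the following cases, if $\varepsilon$ is small enough, the algorithm produces a region $\Omega_c\ni0$, bounded by a piecewise analytic $C^{3/2}$ Jordan curve, with $d_H(\partial\Omega,\partial\Omega_c)\le\varepsilon$.*

**(a)** *Suppose the $z_k$ are the contact points of a closed chain of discs $D_k$ of diameter at most $\varepsilon$, with $\Gamma_k\subset\overline{D_k}$. Then $\partial\Omega_c\subset\bigcup(D_k\cup\{z_k\})$ and*
$$\sup_{\Omega\cap\Omega_c}|\varphi-\varphi_c|\le C\varepsilon^{1/2}\log\frac1\varepsilon ,$$
*where $C$ depends only on $\operatorname{dist}(0,\partial\Omega)$.*

**(b)** *Suppose the lengths of neighbouring chords $[z_k,z_{k+1}]$ have ratio at most $L$, and $\partial\Omega$ is a $K$-quasicircle with $K<K_0$, where $K_0=K_0(L)>1$. Then*
$$d_H(\partial\Omega,\partial\Omega_c)\le C(L)\,\bigl(K-1+\varepsilon/\operatorname{diam}\Omega\bigr)^{1/2}\,\varepsilon,\tag{0.1}$$
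$$\sup_{\Omega\cap\Omega_c}|\varphi-\varphi_c|+\sup_{\mathbb D}|\varphi^{-1}-\varphi_c^{-1}|\le C\varepsilon^p,\tag{0.2}$$
*where $C=C(\Omega,p)$ and $p=p(K)\to1$ as $K\to1$.*

**(c)** *Suppose $\partial\Omega\in C^1$. Then $d_H(\partial\Omega,\partial\Omega_c)=o(\varepsilon)$, and the unit tangents converge uniformly. If $\partial\Omega\in C^{1+\alpha}$ with $0<\alpha\le1$, then $d_H(\partial\Omega,\partial\Omega_c)\le C\varepsilon^{1+\alpha}$, and (0.2) holds for every $p<1+\alpha$.*

Parts (a) and (b) are the theorem summarized in the introduction of [MR], with the sharper rates of Theorems 6.1 and 6.2 there. We measure discs by diameter instead of radius. When only neighbouring discs touch, as the proof of [MR, Theorem 5.3] presupposes, the condition $\Gamma_k\subset\overline{D_k}$ just says that the chain contains $\partial\Omega$.

Part (c) corresponds to Theorems 3.10 and 6.3 of [MR]. There $\alpha\le1/2$, and the proof discards the last few data points. Two auxiliary assertions of [MR] are neither needed nor reproved here: that $\varphi_c$ continues analytically to $\Omega$, and that $\partial\Omega_c$ is a quasicircle with constant near $1$.

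## §1. The geodesic algorithm

Let $z_0,\dots,z_n$ be distinct points of the plane, with $n\ge2$ and indices taken modulo $n+1$. Put
$$T_k(z)=\frac{z-z_k}{z-z_{k+1}},\qquad \theta_k(z)=|\arg(-T_k(z))| .$$
Then $|\arg T_k(z)|$ is the angle that the chord $[z_k,z_{k+1}]$ subtends at $z$. The number $\theta_k(z)$ is the angle between this chord and the circular arc from $z_k$ through $z$ to $z_{k+1}$. Thus $\{\theta_k\le A\}$ is a **lens** around the chord.

The algorithm constructs open arcs $\gamma_k$ from $z_k$ to $z_{k+1}$, beginning with the segment $\gamma_0$. Let $E_k$ be the closure of $\gamma_0\cup\dots\cup\gamma_{k-1}$. At step $k\ge1$ we have a conformal map $F_k$ of the upper half plane $\mathbb H$ onto the complement of $E_k$ in the sphere, with $F_k(0)=z_k$. The first is $F_1(\zeta)=T_0^{-1}(-1/\zeta^2)$.

For $k<n$, step $k$ is possible provided $z_{k+1}\notin E_k$. Compose $F_k$ with an automorphism of $\mathbb H$ fixing $0$ so that $F_k(i)=z_{k+1}$, and set
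$$\gamma_k=F_k\bigl((0,i)\bigr),\qquad F_{k+1}(\zeta)=F_k\bigl(\sqrt{\zeta^2-1}\,\bigr).$$
Step $n$ is always possible: arrange that $F_n(\infty)=z_0$, and let $\gamma_n$ be the image of the positive imaginary axis. The arcs now form a Jordan curve. Its interior $\Omega_c$ is the image of a quadrant under $F_n$, which gives $\varphi_c$ and $\varphi_c^{-1}$ explicitly.

Each $F_k$ is continuous up to the boundary. Moreover, *$F_k$ extends analytically across the preimages of the two ends $z_0,z_k$ of $E_k$, and takes these values with multiplicity two.* This follows by induction, because $\sqrt{\zeta^2-1}=i-i\zeta^2/2+\cdots$ near $0$, and this map is conformal at $\infty$ and at real $\zeta$ with $|\zeta|>1$.

In particular, the computed curve has the parametrization $t\mapsto F_k(\sqrt t)$ near $z_k$, with $t$ real and small, and a similar one near $z_0$. So it is piecewise analytic and of class $C^{3/2}$.

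## §2. Sectors and disc-chains

**Definition 2.1.** A **closed disc-chain** is a cyclic sequence of pairwise disjoint open discs $D_0,\dots,D_n$ in which each $D_{k-1}$ touches $D_k$. The point $z_k$ where they touch is a **contact point**.

**Theorem 2.2** ([MR])**.** *If the data are the contact points of a closed disc-chain, then every step is possible and $\gamma_k\subset D_k$ for all $k$.*

The proof needs one lemma. Write $X_k=T_k(E_k)\setminus\{0,\infty\}$.

**Lemma 2.3.** *Suppose step $k$ is possible and $X_k$ lies in an open sector $S$ with vertex $0$ and opening at most $\pi$. Then $-T_k(\gamma_k)\subset S$.*

**Proof.** Transplant $F_k$ to a map $F$ on $\mathbb D$ with $F(1)=z_k$ and $F(c)=z_{k+1}$, where $c=0$ if $k<n$ and $c=-1$ if $k=n$. Then $\gamma_k=F((c,1))$. Set
$$g=T_k\circ F,\qquad \kappa(\zeta)=\frac{(\zeta-c)(1-c\zeta)}{(1-\zeta)^2},\qquad h=-\kappa g .$$
In $\overline{\mathbb D}$, the only zero of $g$ is a double zero at $1$. Its only pole is at $c$, simple if $c=0$ and double if $c=-1$. The factor $\kappa$ cancels both, so $h$ is analytic in $\mathbb D$, and continuous and zero-free on $\overline{\mathbb D}$. Since $\kappa$ is negative on $\partial\mathbb D\setminus\{1,c\}$ and positive on $(c,1)$,
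$$\arg h=\arg g\ \text{ on }\partial\mathbb D\setminus\{1,c\},\qquad \arg h=\arg(-g)\ \text{ on }(c,1).\tag{2.1}$$
Each interior value of $h$ is an average of boundary values, and $S$ is convex. Hence $h(\mathbb D)\subset S$, and so $-g((c,1))\subset S$. ∎

The lemma is a version of Jørgensen's theorem for geodesics that start at the tip of a slit. Division by a model slit map also appears in [MR, Lemma 3.5]. The difference here is that the next data point has first been sent to $\infty$.

**Proof of Theorem 2.2.** The arc $\gamma_0$ is a chord of $D_0$. Suppose $\gamma_j\subset D_j$ for $j<k$. A contact point lies on only two of the circles, so $E_k$ meets $\overline{D_k}$ only at $z_k$, and at $z_0$ if $k=n$. Thus step $k$ is possible. The map $T_k$ takes the exterior of $\overline{D_k}$ onto a half plane $S$ with $0\in\partial S$, and takes $D_k$ onto $-S$. Lemma 2.3 gives $\gamma_k\subset D_k$. ∎

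Arbitrary regions are now treated by approximation, as in [MR, Theorem 2.4].

**Corollary 2.4.** *Let $f$ map $\mathbb D$ conformally onto a bounded region $\Omega$. For suitable data, $d_H(\partial\Omega,\partial\Omega_c)$ is arbitrarily small. If $\Omega$ is a Jordan region, a conformal map of $\mathbb D$ onto $\Omega_c$ can also be made arbitrarily close to $f$, uniformly on $\overline{\mathbb D}$.*

**Proof.** As $r\to1$, the curves $f(r\,\partial\mathbb D)$ tend to $\partial\Omega$ in Hausdorff distance, and uniformly as parametrized curves in the Jordan case. Inscribe a fine Jordan polygon in $f(r\,\partial\mathbb D)$. Cover it by a closed chain of small discs centered on it, placing discs first at the vertices and then along the sides. By Theorem 2.2, the computed curve is uniformly close to $f(r\,\partial\mathbb D)$.

The last assertion follows from Radó's theorem [P, Theorem 2.11]: if parametrized Jordan curves converge uniformly to a Jordan curve, their normalized Riemann maps converge uniformly on $\overline{\mathbb D}$. ∎

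## §3. Flat data and lenses

For points in order on a circle, the numbers $T_k(z_{k-1}),T_k(z_{k-2}),\dots$ move outward along a ray. We ask that this be nearly true, with the ray near the positive axis.

**Definition 3.1.** The data are **$\delta$-flat** if, for each $k$, the numbers $t_i=T_k(z_{k-i})$, $1\le i\le n-1$, satisfy
$$|\arg t_i|\le\delta,\qquad |t_i|\le(1+\delta)|t_l|\quad\text{for } i<l .$$

**Theorem 3.2.** *There is an absolute constant $\delta_0>0$ with the following property. If the data are $\delta$-flat with $\delta\le\delta_0$, then every step is possible, $\gamma_k$ lies in the lens $\{\theta_k\le15\delta\}$, and its tangents make angles at most $23\delta$ with $z_{k+1}-z_k$.*

To keep the lenses from widening, we need a quantitative form of Lemma 2.3. Put
$$M_k=|T_k(z_0)|,\qquad s_k(z)=\frac{|T_k(z)|}{|T_k(z)|+M_k}\in[0,1].$$
In particular $M_n=\infty$ and $s_n=0$.

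**Lemma 3.3.** *Suppose step $k$ is possible, $0\le B\le A<\pi/2$, and*
$$|\arg x|\le A-B|x|/M_k\qquad\text{for all }x\in X_k .$$
*Then $\theta_k\le A-Bs_k/4$ on $\gamma_k$, and the tangents of $\gamma_k$ make angles at most $3A/2$ with $z_{k+1}-z_k$.*

**Proof.** Keep the notation of Lemma 2.3, and let $z=F(t)$ with $c<t<1$. We have $\operatorname{Re}h>0$, so by (2.1), $\arg h$ is the Poisson integral of $\arg g$, and $\theta_k(z)=|\arg h(t)|$. In particular $|\arg h|\le A$, which is the first assertion when $k=n$.

Let $k<n$, $M=M_k$ and $r=|g(t)|$. Since $\zeta g(\zeta)$ is analytic, the Poisson integral of $|g|$ at $t$ is at least $tr$. Therefore
$$\theta_k(z)\le A-B\,tr/M .$$
The function $1/g$ is univalent in $\mathbb D$, vanishes at $0$, and omits $1/T_k(z_0)$. Koebe's one-quarter theorem gives $|(1/g)'(0)|\le4/M$, and then the growth theorem gives
$$\frac1r\le\frac4M\,\frac{t}{(1-t)^2}.$$
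Hence $1/t\le2+4r/M$, and $tr/M\ge r/(4r+2M)\ge s_k(z)/4$.

For the tangents, in both cases, Schwarz's lemma for maps into a strip and a direct computation give
$$\Bigl|\frac{h'}{h}(t)\Bigr|\le\frac{4A}{\pi(1-t^2)},\qquad \frac{\kappa'}{\kappa}(t)\ge\frac4{1-t^2}.$$
So the argument of $-g'/g=\kappa'/\kappa-h'/h$ is at most $\arcsin(A/\pi)\le A/2$ in size. This is the angle between $\gamma_k$ and the circular arc from $z_k$ through $z$ to $z_{k+1}$. The tangents of that arc are within $A$ of the chord. ∎

**Proof of Theorem 3.2.** We show by induction that
$$\theta_j\le(15-3s_j)\,\delta\quad\text{on }\gamma_j .\tag{3.1}$$
This is clear for $j=0$. Assume it for all $j<k$, and note that it implies
$$s_j\theta_j\le12\delta\quad\text{on }\gamma_j .\tag{3.2}$$
By flatness no data point lies on these arcs, so step $k$ is possible. It suffices to verify the hypothesis of Lemma 3.3 with $A=15\delta$ and $B=12\delta$. All implied constants below are absolute.

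Fix $z\in\gamma_j$ with $j<k$. Let $z'$ be the point of the chord $[z_j,z_{j+1}]$ with $|T_j(z')|=|T_j(z)|$. Let $x,x',x_0$ be the images of $z,z',z_0$ under $T_k$. Quotients by $x_0$ are $0$ when $k=n$.

We first claim that
$$|\arg x'|\le2\delta,\qquad |x'/x_0|\le1+O(\delta).\tag{3.3}$$
Consider the cyclic list of vectors
$$z_j-z_k,\qquad z_j-z_{k+1},\qquad z_{j+1}-z_{k+1},\qquad z_{j+1}-z_k .$$
At most one is zero, and by flatness nonzero neighbours make an angle at most $\delta$. So they all lie in a sector of opening $2\delta$. For some $\tau\in(0,1)$,
$$x'=\frac{(1-\tau)(z_j-z_k)+\tau(z_{j+1}-z_k)}{(1-\tau)(z_j-z_{k+1})+\tau(z_{j+1}-z_{k+1})}.$$
Thus $|\arg x'|\le2\delta$. For $k<n$ we also get
$$|x'|\cos\delta\le\max\bigl(|T_k(z_j)|,|T_k(z_{j+1})|\bigr)\le(1+\delta)|x_0| ,$$
which proves (3.3).

Next we claim that
$$|x/x'-1|\le\bigl(12\delta+O(\delta^2)\bigr)\,|1-x/x_0| .\tag{3.4}$$
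If $j=0$, then $x=x'$. Otherwise let $w,w',w_k,w_0$ be the images of $z,z',z_k,z_0$ under $T_j$. The cross-ratio of these four points is preserved by $T_j$ and by $T_k$, so
$$\frac{|x/x'-1|}{|1-x/x_0|}=\frac{|w-w'|}{|w-w_0|}\cdot\frac{|1-w_0/w_k|}{|1-w'/w_k|}.$$
The last factor equals $1$ if $k=j+1$, since then $w_k=\infty$. If $k>j+1$, flatness gives $|w_0/w_k|\le1+\delta$ and $|\arg(w_0/w_k)|\le2\delta$, so its numerator is at most $1$. Its denominator is at least $1$, because $w'<0<\operatorname{Re}w_k$.

In the other factor, $|w-w'|\le|w|\,\theta_j(z)$ and
$$|w-w_0|\ge\operatorname{Re}(w_0-w)\ge(|w|+M_j)\cos15\delta .$$
That factor is therefore at most $s_j(z)\theta_j(z)/\cos15\delta$, and (3.4) follows from (3.2).

By (3.3) and (3.4), $|x/x'-1|\le13\delta\,(1+2|x/x'|)$, so $x/x'=1+O(\delta)$. By (3.3) and flatness, $x'/x_0$ is within $O(\delta)$ of the interval $[0,1]$. Hence so is $x/x_0$, and $|1-x/x_0|=1-|x/x_0|+O(\delta)$. Using (3.3) and (3.4) once more,
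$$|\arg x|\le2\delta+12\delta\,(1-|x/x_0|)+O(\delta^2)\le15\delta-12\delta\,|x|/M_k$$
if $\delta_0$ is small. By continuity this holds on all of $X_k$. Lemma 3.3 now gives (3.1) for $\gamma_k$, together with the bound on its tangents. ∎

It remains to check that the data in the Main Theorem are flat.

**Corollary 3.4.** *In case (c) the data are $\delta$-flat with $\delta=o(1)$ as $\varepsilon\to0$, and with $\delta=O(\varepsilon^\alpha)$ if $\partial\Omega\in C^{1+\alpha}$. For such a $\delta$, there is a homeomorphism $\chi:\partial\Omega_c\to\partial\Omega$ that moves points by $O(\delta\varepsilon)$ and unit tangents by $O(\delta)$.*

**Proof.** Let $\psi:\partial\mathbb D\to\partial\Omega$ be a constant speed parametrization, with $\psi(\zeta_k)=z_k$. The quotient
$$\Delta(\zeta,\xi)=\frac{\psi(\zeta)-\psi(\xi)}{\zeta-\xi}$$
extends to a continuous zero-free function on the torus, which is $\alpha$-Hölder if $\partial\Omega\in C^{1+\alpha}$. In particular the arc from $\zeta_k$ to $\zeta_{k+1}$ has length $O(\varepsilon)$. Now
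$$T_k(\psi(\zeta))=\frac{\zeta-\zeta_k}{\zeta-\zeta_{k+1}}\cdot\frac{\Delta(\zeta,\zeta_k)}{\Delta(\zeta,\zeta_{k+1})}.$$
As $\zeta$ runs backward around the circle from $\zeta_k$ to $\zeta_{k+1}$, the first factor moves outward along a ray of argument $O(\varepsilon)$. The second factor is uniformly $1+o(1)$, or $1+O(\varepsilon^\alpha)$. This proves flatness.

The tangent of $\Gamma_k$ also varies by only $o(1)$, or $O(\varepsilon^\alpha)$, and we take $\delta$ at least this large. By Theorem 3.2, both $\Gamma_k$ and $\gamma_k$ are graphs of slope $O(\delta)$ over their common chord. Let $\chi$ match points with the same projection onto the chord. ∎

Following [MR], a Jordan curve is a **$K$-quasicircle** if, on some linear fractional image of it, $|a-w|+|w-b|\le K|a-b|$ whenever $w$ lies on the subarc of smaller diameter between $a$ and $b$. By Lemma A.1, any four points in cyclic order on the curve itself then satisfy
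$$|w_1-w_2||w_3-w_4|+|w_2-w_3||w_1-w_4|\le K^2|w_1-w_3||w_2-w_4| .\tag{3.5}$$

**Corollary 3.5.** *In case (b) the data are $\delta$-flat with $\delta=C(L)(K-1+\varepsilon/\operatorname{diam}\Omega)^{1/2}$, and (0.1) holds.*

**Proof.** We may assume $\operatorname{diam}\Omega=1$ and $K\le2$. Fix $k$ and $i<l$. For the points $z_{k-i},z_k,z_{k+1},z_{k-l}$, inequality (3.5) reads
$$|t_i/t_l|+|1-t_i/t_l|\le K^2 .$$
So $|t_i|\le K^2|t_l|$, and $t_i/t_l$ lies in an ellipse within $O(\sqrt{K-1})$ of $[0,1]$.

The spacing condition gives $|t_1|\ge1/(1+L)$ and $|t_{n-1}|\le1+L$. Hence $|t_i/t_l|\ge K^{-4}(1+L)^{-2}$, and so $|\arg(t_i/t_l)|\le C(L)\sqrt{K-1}$. Some data point $y$ has $|y-z_k|\ge1/3$, and for it $T_k(y)=1+O(\varepsilon)$. This proves flatness.

For $w\in\Gamma_k$, inequality (3.5) for $z_k,w,z_{k+1},y$ gives
$$|z_k-w|+|w-z_{k+1}|\le\bigl(K^2+O(\varepsilon)\bigr)|z_k-z_{k+1}| .$$
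Thus $\Gamma_k$ stays within $O(\delta\varepsilon)$ of the chord. So does $\gamma_k$, by Theorem 3.2, once $K_0-1$ and $\varepsilon$ are small. Both arcs join the ends of the chord, so (0.1) follows. ∎

**Remark.** The same two lemmas give the pacman theorem [MR, Theorem 3.4], although we do not need it. There $z_0=\infty$ and $\gamma_0$ is a ray, which does not affect the proofs of the lemmas. Normalize $z_k=0$ and $z_{k+1}=1$, so that $M_k=1$. The inductive step assumes
$$E_k\subset\{|\arg(-z)|\le\theta\}\cup\{|z|\ge C_1/\theta^2\}$$
for small $\theta$. It asks for $|\arg z|<\theta$ and $|\arg(1-z)|\le9\theta/10$ on $\gamma_k$.

On $X_k$ the law of sines gives $|\arg x|<\theta$ and $|\arg x|\le\theta-\theta|x|+O(\theta^2)$. Lemma 2.3 gives the first requirement. Since $1/(1-z)=1-T_k(z)$, Lemma 3.3 gives
$$|\arg(1-z)|\le s_k(1-s_k/4)\,\theta+O(\theta^2)\le\tfrac34\theta+O(\theta^2).$$

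## §4. Nearly circular regions

**Definition 4.1.** A conformal map $H$ of $\mathbb D$ into $\mathbb D$ with $H(0)=0$ is **$\eta$-round** if it is continuous on $\overline{\mathbb D}$ and, on $\partial\mathbb D$, differs by at most $\eta$ from a homeomorphism of $\partial\mathbb D$. We always take $0<\eta\le1/4$.

The next lemma is a form of Marchenko's theorem [M], which [MR] also uses. Conjugate functions are a traditional tool for such estimates (see [W2]), and the exponential integral below is Zygmund's [Z, Chapter VII].

**Lemma 4.2.** *If $H$ is $\eta$-round and $\lambda=H'(0)/|H'(0)|$, then $|H(\zeta)-\lambda\zeta|\le C\eta\log(1/\eta)$ on $\overline{\mathbb D}$, with $C$ absolute.*

**Proof.** Write $\log\bigl(H(\zeta)/\lambda\zeta\bigr)=u+iv$ with $v(0)=0$. Then $-2\eta\le u\le0$ on the circle, and hence in the disc.

The homeomorphism in Definition 4.1 has degree one, as $H$ does. So $t+v(e^{it})$ is within $2\eta$ of an increasing function, and
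$$v(e^{it'})\ge v(e^{it})-5\eta\qquad\text{for }t\le t'\le t+\eta .$$
Let $V=\max|v|$. It follows that one of $\pm v$ is at least $V-5\eta$ on an arc of length $\eta$.

The functions $e^{\pm v/2\eta}\cos(u/2\eta)$ are harmonic and at most $1$ at the origin, and the cosine exceeds $1/2$. The mean value property gives
$$\eta\,e^{(V-5\eta)/2\eta}\le4\pi .$$
Thus $V\le5\eta+2\eta\log(4\pi/\eta)$. Finally, $|H(\zeta)-\lambda\zeta|\le|u|+|v|$. ∎

As in [MR], we compare $\Omega$ and $\Omega_c$ through a region containing both.

**Corollary 4.3.** *Let $\sigma$ map a region $U\supset\Omega\cup\Omega_c$ conformally onto $\mathbb D$, with $\sigma(0)=0$. Suppose $H=\sigma\circ\varphi^{-1}$ and $H_c=\sigma\circ\varphi_c^{-1}$ are $\eta$-round and agree at $\varphi(p_0)$. Then*
$$\sup_{\mathbb D}|H-H_c|+\sup_{\Omega\cap\Omega_c}|\varphi-\varphi_c|\le C\eta\log(1/\eta).$$

**Proof.** By Lemma 4.2 each map is within $C\eta\log(1/\eta)$ of a rotation. They agree at a point of $\partial\mathbb D$, so after tripling $C$ one rotation serves for both. This bounds the first term. It bounds the second because $H(\varphi(z))=H_c(\varphi_c(z))$ on $\Omega\cap\Omega_c$. ∎

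## §5. The mapping functions

We now finish the proof of the Main Theorem. In every case $\gamma_k$ and $\Gamma_k$ have the same ends and diameter at most $\varepsilon$. So $d_H(\partial\Omega,\partial\Omega_c)\le\varepsilon$, and for small $\varepsilon$ the two curves have the same winding number about $0$, whence $0\in\Omega_c$. The other assertions about boundaries were proved in Sections 1–3.

**Proof of (a).** Each $\gamma_k$ cuts $D_k$ into a piece inside $\Omega_c$ and a piece outside. Gluing the outer pieces to $\Omega_c$ gives the simply connected region $U=\Omega_c\cup\bigcup D_k$. Its boundary consists of circular arcs $\Lambda_k\subset\partial D_k$ from $z_k$ to $z_{k+1}$.

The curves $\partial\Omega$ and $\partial\Omega_c$ are homotopic in $\bigcup\overline{D_k}$, so $\Omega$ and $\Omega_c$ coincide off this set. Hence $\Omega$ lies in the interior of $\overline U$, which is $U$.

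Let $\sigma:U\to\mathbb D$ be a Riemann map fixing $0$. It extends continuously to $\partial U$, if we count twice any point where two non-neighbouring arcs $\Lambda_k$ touch. Since $\Omega$ and $\Omega_c$ are Jordan regions, $H$ and $H_c$ are continuous on $\overline{\mathbb D}$. They agree at $\varphi(p_0)$, because $\partial\Omega_c$ contains no such double point.

Put $d=\operatorname{dist}(0,\partial\Omega)$, so that $|(\sigma^{-1})'(0)|\ge d$. For $z\in D_k$, Koebe's distortion theorem and Schwarz's lemma give, respectively,
$$|\sigma'(z)|\le\frac{8}{d\,(1-|\sigma(z)|)},\qquad |\sigma'(z)|\le\frac{2\,(1-|\sigma(z)|)}{\operatorname{dist}(z,\partial D_k)} .$$
Multiply these, take the square root, and integrate along radii of $D_k$. The result is
$$\operatorname{diam}\sigma(D_k)\le\eta:=12\sqrt{\varepsilon/d}.$$

The three arcs $\sigma(\Gamma_k)$, $\sigma(\gamma_k)$ and $\sigma(\Lambda_k)$ lie in the closure of $\sigma(D_k)$. So $H$ is within $\eta$ of any homeomorphism of $\partial\mathbb D$ that takes each $\varphi(\Gamma_k)$ onto $\sigma(\Lambda_k)$, and similarly for $H_c$. Corollary 4.3 completes the proof. ∎

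**Proof of (0.2) in (b) and (c).** In both cases there are numbers $\rho,\beta,Q$ with these properties:

1. Some homeomorphism $\chi:\partial\Omega_c\to\partial\Omega$ moves points by at most $\rho$.
2. The map $f=\varphi^{-1}$ extends $Q$-quasiconformally to a neighbourhood of $\overline{\mathbb D}$. The extension and its inverse, still called $\varphi$, are $\beta$-Hölder.

In case (b), take $\rho=2\varepsilon$, with $\chi$ matching $\gamma_k$ to $\Gamma_k$. Lemma A.2 provides $Q=Q(K)$, which tends to $1$ as $K\to1$. We may take $\beta=1/Q$, since $Q$-quasiconformal maps are locally $1/Q$-Hölder [A, Chapter III].

In case (c), take $\rho=C\varepsilon^{1+\alpha}$ from Corollary 3.4. By Kellogg's theorem [P, Theorem 3.5], $f'$ is continuous and zero-free on $\overline{\mathbb D}$. So the formula $f(r\zeta)=2f(\zeta)-f((2-r)\zeta)$, for $r>1=|\zeta|$, extends $f$ to a $C^1$ diffeomorphism near $\overline{\mathbb D}$. Thus $\beta=1$, and $Q$ is as close to $1$ as we please on a small enough neighbourhood.

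Choose $\tau=C\rho^\beta$ so that $|\varphi-\varphi\circ\chi|<\tau$ on $\partial\Omega_c$. For small $\varepsilon$, the Jordan region $U=f((1+\tau)\mathbb D)$ is defined and contains $\overline\Omega\cup\overline{\Omega_c}$. Let $\sigma:U\to\mathbb D$ be a Riemann map fixing $0$. Then
$$m(\zeta)=\sigma\bigl(f((1+\tau)\zeta)\bigr)$$
is a $Q$-quasiconformal map of $\mathbb D$ onto itself fixing $0$. By Mori's theorem [A, Chapter III], such a map and its inverse are $1/Q$-Hölder on $\overline{\mathbb D}$ with constant $16$.

For $z\in\partial\Omega_c$, the point $\sigma(z)=m\bigl(\varphi(z)/(1+\tau)\bigr)$ is therefore within $\eta=16(2\tau)^{1/Q}$ of $m(\varphi(\chi(z)))$. Since $m\circ\varphi\circ\chi$ is a homeomorphism onto $\partial\mathbb D$, the map $H_c$ is $\eta$-round. So is $H$, by the same argument with $\chi$ replaced by the identity.

Corollary 4.3 now bounds $\varphi-\varphi_c$ and $H-H_c$. Also $\sigma^{-1}=f\bigl((1+\tau)m^{-1}\bigr)$ is $\beta/Q$-Hölder, uniformly in $\varepsilon$. Hence
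$$|\varphi^{-1}-\varphi_c^{-1}|=|\sigma^{-1}\circ H-\sigma^{-1}\circ H_c|\le C\bigl(\eta\log(1/\eta)\bigr)^{\beta/Q}.$$
The left side of (0.2) is thus $O(\rho^q)$ for every $q<(\beta/Q)^2$. This allows every $p<Q(K)^{-4}$ in (b), and every $p<1+\alpha$ in (c). ∎

## Appendix. Quasicircles with constant near one

Both facts below are classical (compare [A, Chapter IV]). We include proofs because we need the constants to tend to $1$.

**Lemma A.1.** *A $K$-quasicircle satisfies (3.5).*

**Proof.** Inequality (3.5) is invariant under linear fractional maps, so we may work on the image in the definition. By continuity we may assume the four points are finite. Write $d_{ij}=|w_i-w_j|$.

After a cyclic relabelling, $w_2$ is on the smaller arc between $w_1$ and $w_3$, and $w_3$ is on the smaller arc between $w_2$ and $w_4$. Since $d_{14}\le d_{12}+d_{23}+d_{34}$,
$$d_{12}d_{34}+d_{23}d_{14}\le(d_{12}+d_{23})(d_{23}+d_{34})\le K^2d_{13}d_{24}.\qquad∎$$

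**Lemma A.2.** *For $K$ near $1$, a conformal map $f$ of $\mathbb D$ onto the interior of a $K$-quasicircle extends to a $Q(K)$-quasiconformal map of the sphere, where $Q(K)\to1$ as $K\to1$.*

**Proof.** Let $S_f$ be the Schwarzian derivative. The Ahlfors–Weill theorem [AW] gives a $\frac{1+t}{1-t}$-quasiconformal extension whenever $(1-|\zeta|^2)^2|S_f(\zeta)|\le2t<2$ on $\mathbb D$. At any given point the left side equals $6|b|$, where $G(\zeta)=\zeta+b/\zeta+\cdots$ is a univalent map of $\{|\zeta|>1\}$ obtained by composing $f$ on both sides with linear fractional maps. So it suffices to show that $b\to0$ along any sequence of such maps $G$ whose boundary curves satisfy (3.5) with $K\to1$.

These curves lie in $\{|w|\le2\}$ and have capacity $1$. A subsequence therefore converges in Hausdorff distance to a nondegenerate continuum $Y$. By (3.5), any four points of $Y$ give equality in Ptolemy's inequality. Hence $Y$ is a circle, a circular arc or a segment.

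In the last two cases, choose $w_1,w_3$ on the curves tending to the ends of $Y$. Choose $w_2,w_4$ on the two arcs between them, both on the perpendicular bisector of those ends. Then $w_2$ and $w_4$ tend to the midpoint of $Y$. The right side of (3.5) tends to $0$ and the left side does not, a contradiction.

So $Y$ is a circle. By Carathéodory's kernel theorem $G(\zeta)\to\zeta$, and $b\to0$. ∎
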